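\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Harmonic maps with many zeros via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stojisavljevi\'c proved that a harmonic map $\R^2\to\R^2$ of growth $O(e^{r^{1+\varepsilon}})$ can have an arbitrarily rapidly growing number of isolated zeros. We give a short proof in which the zeros are fixed beforehand and one step of polynomial interpolation replaces the inductive perturbation argument. We also show that $e^{r^{1+\varepsilon}}$ can be lowered to any superpolynomial bound.
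\end{abstract}

\maketitle

\section{Introduction}

\subsection{The results}

We write $B_r$ for the closed ball of radius $r$ about the origin of $\R^2$ or $\C^2$, and $\mu(h,r)$ for the maximum of $|h|$ over $B_r$. A map $\R^2\to\R^2$ is \textit{harmonic} when its two components are. Our purpose is to give a simple proof of the following theorem.

\begin{thrm}[Stojisavljevi\'c \cite{S}]\label{Thm:Main}
For every $\varepsilon>0$ and every sequence $n_1,n_2,\ldots$ of positive integers, there is a harmonic map $h:\R^2\to\R^2$ with $\mu(h,r)=O(e^{r^{1+\varepsilon}})$ as $r\to\infty$ which has at least $n_1+\dots+n_k$ isolated zeros in $B_{2^k}$, for each $k\geq1$. Consequently, the number of connected components of $h^{-1}(0)\cap B_r$ can be made to grow as fast as one likes.
\end{thrm}

The proof allows the zeros to be prescribed: for each $k$, one may take any $n_k$ points of $B_{2^k}$ on the line $\{x=2^{k-1}\}$. It also yields the holomorphic version of the theorem directly.

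\begin{cor}[\cite{S}]\label{Cor:Holomorphic}
Theorem \ref{Thm:Main} remains true with a holomorphic map $f:\C^2\to\C^2$ in place of $h$.
\end{cor}

The same argument, applied to slowly growing substitutes for the exponential function, determines exactly how much growth is needed. The next statement appears to be new. It is not used in the proof of Theorem \ref{Thm:Main}.

\begin{thrm}\label{Thm:Slow}
Let $G:[0,\infty)\to[1,\infty)$ be a non-decreasing function such that $r^m=O(G(r))$ as $r\to\infty$, for every $m\geq 1$. Then Theorem \ref{Thm:Main} holds with the bound $\mu(h,r)=O(G(r))$.
\end{thrm}

\begin{rem}
The assumption on $G$ is necessary. If it fails and $\mu(h,r)=O(G(r))$, then $\mu(h,r)=O(r^m)$ along a sequence of radii tending to infinity, for some $m$. By the Cauchy estimates $h$ is then a polynomial map, so it has only finitely many isolated zeros.
\end{rem}

\subsection{Context}

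The \textit{transcendental B\'ezout problem} asks whether the growth of an entire map $\C^d\to\C^d$ controls the number of its isolated zeros, as it does for $d=1$ by Jensen's formula. Cornalba and Shiffman \cite{CS} showed that for $d=2$ it does not, even for maps of order zero. A bound does hold if zeros are counted coarsely, see \cite{BPPSS}, where the example of \cite{CS} is also reviewed. Theorem \ref{Thm:Main} is the harmonic counterpart of that example, and Theorem \ref{Thm:Slow} shows that here, too, order zero can be achieved.

To our knowledge, the only earlier proof of Theorem \ref{Thm:Main} is the one in \cite{S}, and we borrow its setting. The second component of $h$ is $e^{\pi y}\sin(\pi x)$, and the zeros lie on the lines $\{x=2^{k-1}\}$. The first component is a series $\sum a_ku_k$ with small coefficients, in which $u_k$ vanishes on all the lines after the $k$-th. In \cite{S}, each new term moves the zeros created by the previous ones. For this reason the zeros are shown to be transverse, a $C^1$-stability threshold is attached to every partial sum, the coefficients and thresholds are chosen by a joint induction, and the tails of the series are estimated in $C^1$.

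Our terms are chosen so that the zeros never move, and none of these steps is needed. The idea of making every term of a series vanish at all the intended zeros comes from Lagrange interpolation, and it is also how the series in \cite{CS} works. The point of this note is that it can be implemented with harmonic functions.

\section{Proof of Theorem \ref{Thm:Main}}

\subsection{Sketch of the proof}

On the $k$-th line we mark $n_k$ intended zeros and one extra point $p_k$. We look for a harmonic function $u_k$ which vanishes at all the marked points, on all the lines, except at $p_k$. If $P$ is a real polynomial, then $\im P(e^{i\pi z/2^k})$ vanishes on every line after the $k$-th. This leaves finitely many conditions, which we meet by choosing the roots of $P$.

Any convergent series $\sum a_ku_k$ with $a_k>0$ then vanishes at the intended zeros. It does not vanish at $p_k$, so its zeros on the $k$-th line are isolated. The coefficients $a_k$ serve only to control the growth.

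\subsection{A detailed proof}

Identify $(x,y)\in\R^2$ with $z=x+iy$. For $k\geq1$ put
$$L_k=\{x=2^{k-1}\},\qquad w_k(z)=e^{i\pi z/2^k}=e^{-\pi y/2^k}\,e^{i\pi x/2^k}.$$
The last expression shows that
\begin{itemize}
\item[(a)] $w_k$ is real on $L_j$ for every $j>k$;
\item[(b)] $w_k$ maps $L_1\cup\dots\cup L_k$ injectively into the open upper half-plane.
\end{itemize}
For each $k$, choose a set $Z_k$ of $n_k$ points of the segment $L_k\cap B_{2^k}$, and a point $p_k\in L_k\setminus Z_k$. Let $S_k=Z_k\cup\{p_k\}$ and $S=\bigcup_k S_k$.

\begin{lem}\label{Lem:Interpolation}
For each $k\geq 1$ there is a polynomial $P_k$ with real coefficients such that $\im P_k(w_k)$ vanishes on $S\setminus\{p_k\}$ and does not vanish at $p_k$.
\end{lem}

\begin{proof}
Let $\omega=w_k(p_k)$ and consider the real polynomial
$$Q(t)=\prod_{s\in (S_1\cup\dots\cup S_k)\setminus\{p_k\}}\big(t-w_k(s)\big)\big(t-\overline{w_k(s)}\big).$$
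By (b), $\omega$ is not real and $Q(\omega)\neq0$. Hence $Q(\omega)$ and $\omega Q(\omega)$ cannot both be real. Take $P_k(t)$ to be $Q(t)$ or $tQ(t)$, so that $P_k(\omega)\notin\R$. At the other points of $S_1\cup\dots\cup S_k$ the function $P_k(w_k)$ is zero, and on $S_j$ with $j>k$ it is real by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
A polynomial in $w_k$ grows at most exponentially in $|z|$. We may therefore pick $a_k>0$ with $a_k|P_k(w_k(z))|\leq 2^{-k}e^{|z|^{1+\varepsilon}}$ for all $z\in \C$. The series
\begin{equation}\label{eq:F}
F=\sum_{k=1}^\infty a_kP_k(w_k)
\end{equation}
converges locally uniformly, so $F$ is entire, and $|F(z)|\leq e^{|z|^{1+\varepsilon}}$. Thus
$$h=\big(\im F,\ e^{\pi y}\sin(\pi x)\big)$$
is harmonic and $\mu(h,r)\leq e^{r^{1+\varepsilon}}+e^{\pi r}=O(e^{r^{1+\varepsilon}})$.

By Lemma \ref{Lem:Interpolation}, $\im F=0$ on $Z_k$, while $\im F(p_k)=a_k\im P_k(w_k(p_k))\neq0$. The restriction of $\im F$ to $L_k$ is real-analytic and not identically zero, so its zeros are isolated in $L_k$. The second component of $h$ vanishes exactly on the lines $\{x\in\Z\}$, and $L_k$ is one of them. Hence every point of $Z_k$ is an isolated zero of $h$. Finally, $B_{2^k}$ contains the $n_1+\dots+n_k$ points of $Z_1\cup\dots\cup Z_k$.
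\end{proof}

\section{Proof of Corollary \ref{Cor:Holomorphic}}

Construct $F$ and $h$ as above, with $\varepsilon/2$ in place of $\varepsilon$. The map
$$f(z_1,z_2)=\left(\frac{F(z_1+iz_2)-\overline{F(\bar z_1+i\bar z_2)}}{2i},\ e^{\pi z_2}\sin(\pi z_1)\right)$$
is holomorphic, agrees with $h$ on $\R^2$, and satisfies
$$\mu(f,r)\leq e^{(2r)^{1+\varepsilon/2}}+e^{2\pi r}=O(e^{r^{1+\varepsilon}}).$$
Its second component vanishes exactly on the complex lines $\{z_1\in\Z\}$. On the line $\{z_1=2^{k-1}\}$, its first component is an entire function of $z_2$ which vanishes on $Z_k$ but not at $p_k$. So the points of $Z_k$ are isolated zeros of $f$ in $\C^2$. \qed

\section{Proof of Theorem \ref{Thm:Slow}}

Property (a) reflects the relation $w_{k-1}=w_k^2$. We construct slowly growing functions linked by similar quadratic relations. They are infinite compositions of polynomials $t+\delta t^2$, whose convergence was studied by Kojima \cite{K}. Since we need a growth bound as well, we argue directly.

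\begin{lem}\label{Lem:Chain}
There are non-constant entire functions $\varphi_0,\varphi_1,\ldots$ vanishing at $0$, and real quadratic polynomials $q_1(t)=t^2,q_2,q_3,\ldots$, such that $\varphi_{k-1}=q_k\circ\varphi_k$ for all $k\geq1$, and $|P(\varphi_k(z))|/G(|z|)$ is bounded on $\C$ for every $k\geq 0$ and every polynomial $P$.
\end{lem}

\begin{proof}
For $n\geq2$ let $q_n(t)=t+\delta_nt^2$, with $\delta_n>0$ to be chosen. For $n\geq k\geq1$ put $\varphi_{k,n}=q_{k+1}\circ\dots\circ q_n$, where $\varphi_{k,k}(z)=z$. The coefficients of these polynomials are non-negative, non-decreasing in $n$ and non-increasing in $k$.

Once $\delta_2,\ldots,\delta_{n-1}$ are fixed, $\varphi_{1,n}-\varphi_{1,n-1}$ is a polynomial of degree at most $2^{n-1}$ whose coefficients tend to $0$ with $\delta_n$. Every power of $r$ is bounded on $[0,\infty)$ by a multiple of $G(r)^{1/n}$. So we can choose $\delta_n$ such that
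$$\varphi_{1,n}(r)-\varphi_{1,n-1}(r)\leq 2^{-n}G(r)^{1/n}\qquad\text{for all } r\geq0.$$
Summing these inequalities and using $G\geq 1$, we get, for all $m\geq 1$, $n\geq k$ and $|z|=r$,
$$|\varphi_{k,n}(z)|\leq\varphi_{1,n}(r)\leq\varphi_{1,m}(r)+G(r)^{1/m}\leq C_mG(r)^{1/m}.$$
By monotone convergence of the coefficients, $\varphi_{k,n}$ tends locally uniformly, as $n\to\infty$, to an entire function $\varphi_k(z)=z+O(z^2)$ obeying the same bounds. The relations $\varphi_{k-1,n}=q_k\circ\varphi_{k,n}$, $k\geq2$, pass to the limit. Setting $\varphi_0=\varphi_1^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Slow}]
We first find arcs to replace the lines $L_k$. Let $\ell_k$ be the vertical line through the critical point of $q_k$, so that $q_k$ is real on $\ell_k$. By Liouville's theorem $\re\varphi_k$ takes all real values. Hence the open set $\varphi_k(\C)$ meets $\ell_k$ and contains a segment of it. As $\varphi_0'$ has only countably many zeros, there is a point $b_k$ with $\varphi_k(b_k)\in\ell_k\setminus\R$ and $\varphi_0'(b_k)\neq0$. Since $\varphi_1(0)=0\in\ell_1$, the same argument in the unit disc lets us take $|b_1|<1$.

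From $\varphi_0=q_1\circ\dots\circ q_k\circ\varphi_k$ we get $\varphi_k'(b_k)\neq0$ and $\varphi_k^{-1}(\ell_k)\subset\varphi_0^{-1}(\R)$. Near $b_k$ both of these sets are regular real-analytic arcs, so they coincide there. Let $\gamma_k$ be a short open piece of this arc around $b_k$. Then $\gamma_k$ is relatively open in $\{\im\varphi_0=0\}$, the function $\varphi_k$ is injective and nowhere real on $\gamma_k$, and $\gamma_1\subset B_2$. The analogue of (a) holds: for $j>k$, the function $\varphi_k$ is a real polynomial in $\varphi_{j-1}=q_j\circ\varphi_j$, and hence is real on $\gamma_j$.

Choose radii $2=r_1<r_2<\dots$ tending to infinity with $\gamma_k\subset B_{r_k}$. Let $Z_k\subset\gamma_k$ consist of $\sum_{j:\,2^j<r_{k+1}}n_j$ points. Then pick $p_k\in\gamma_k$, for $k=1,2,\ldots$ in turn, so that $\varphi_k(p_k)$ differs from $\varphi_k(s)$ and $\overline{\varphi_k(s)}$ for all $s\in Z_1\cup\dots\cup Z_k\cup\{p_1,\ldots,p_{k-1}\}$. The number $\varphi_k(p_k)$ is not real, so this choice provides exactly what (b) was used for. Thus Lemma \ref{Lem:Interpolation} and its proof hold with $\varphi_k$ in place of $w_k$.

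By Lemma \ref{Lem:Chain}, there are $a_k>0$ with $a_k|P_k(\varphi_k(z))|\leq2^{-k}G(|z|)$ on $\C$. As in \eqref{eq:F}, $F=\sum_k a_kP_k(\varphi_k)$ is entire. The harmonic map $h=(\im F,\im\varphi_0)$ satisfies $\mu(h,r)=O(G(r))$. On $\gamma_k$ the function $\im F$ is real-analytic and vanishes on $Z_k$ but not at $p_k$, so the points of $Z_k$ are isolated zeros of $h$. Given $l\geq1$, take $k$ with $r_k\leq2^l<r_{k+1}$. Then $Z_k$ lies in $B_{2^l}$ and has at least $n_1+\dots+n_l$ points.
\end{proof}

\end{document}
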